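# A factorization trichotomy for composition operators on Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le p<\infty$, $p\ne2$, every non-compact composition operator on $H^p$ is equivalent, under mutual factorization, to the identity of one of two spaces: $H^p$ itself, or an $\ell^p$-sum $X_p$ of finite-dimensional Hardy spaces. For $p=1$ the second space is not $\ell^1$. For all $0<p<\infty$ we determine every space of which a composition operator fixes a copy, with the best constant. For $p<1$ we show that factorization of the identity is governed by angular derivatives.

## 1. Introduction

Let $\phi$ be an analytic self-map of the unit disk $\mathbb D$ and let $C_\phi f=f\circ\phi$. Let $m$ be normalized Lebesgue measure on $\mathbb T$, and put $E_\phi=\{\zeta\in\mathbb T:|\phi(\zeta)|=1\}$. An operator *fixes a copy* of $Y$ if it is bounded below on a subspace isomorphic to $Y$.

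### Known results

Laitila, Nieminen, Saksman and Tylli [LNST] proved the following for $1\le p<\infty$, $p\neq2$.

- $C_\phi$ fixes a copy of $\ell^p$ in $H^p$ if and only if it is not compact.
- It fixes a copy of $\ell^2$ if and only if $m(E_\phi)>0$. In that case, if $p>1$, it fixes a copy of $L^p$.

They noted that the first statement persists for $p<1$, but that a full analogue in that range "appears out of reach" [LNST, Remarks 2.3]. They also asked for an analogue of the $L^p$ statement at $p=1$.

Lindström, Miihkinen and Nieminen [LMN] extended the $\ell^p$ and $\ell^2$ statements to weighted composition operators. The strongest result I know is due to Shi and Li [SL]. For $1\le p,q<\infty$ they determine which spaces $\ell^r$ and $L^r$ are fixed by $C_\phi:H^p\to H^q$. In particular, if $m(E_\phi)>0$, then $C_\phi$ on $H^1$ fixes a copy of $L^r$ for $1<r\le2$.

### New results

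For $\alpha\in\mathbb T$ put
$$
s(\alpha)=\frac{1-|\phi(0)|^2}{|\alpha-\phi(0)|^2}-\int_{\mathbb T\setminus E_\phi}\frac{1-|\phi|^2}{|\alpha-\phi|^2}\,dm .
$$
This is the mass of the singular part of the Aleksandrov–Clark measure of $\phi$ at $\alpha$, so $s$ is nonnegative and bounded. For an infinite-dimensional closed subspace $Y\subset H^p$ put
$$
\kappa_Y(\phi)=\sup_{M\subset H^p,\ M\cong Y}\ \ \inf_{f\in M,\ \|f\|_p=1}\|C_\phi f\|_p .
$$

**Theorem 1.** *Let $0<p<\infty$. Then*
$$
\kappa_Y(\phi)^p=\begin{cases}\sup_{\mathbb T}s&\text{if $Y$ embeds isomorphically in }\ell^p,\\ \operatorname{ess\,sup}_{\mathbb T}s&\text{otherwise.}\end{cases}
$$
*If $m(E_\phi)>0$, then $C_\phi$ is bounded below on an isometric copy of $H^p$. If $m(E_\phi)=0$ and $C_\phi$ is not compact, then $C_\phi$ fixes a copy of $Y$ exactly when $Y$ embeds in $\ell^p$.*

Write $S\prec T$ if $S=ATB$ for some bounded operators $A,B$, and identify a space with its identity operator. Thus $T\prec Y$ means that $T$ factors through $Y$. The relation $Y\prec T$ means that $T$ fixes a copy of $Y$ whose image is complemented.

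Let $\mathcal D$ be the family of dyadic arcs of $\mathbb T\simeq[0,1)$, and write $|I|=m(I)$. The dyadic Hardy space $H^p_d$ consists of the complex sequences $c=(c_I)_{I\in\mathcal D}$ with
$$
\|c\|=\Big\|\Big(\sum_I|c_I|^2\chi_I\Big)^{1/2}\Big\|_p<\infty .
$$
Let $e_I$ be its unit vectors, and let $H^p_d(\mathcal A)$ be the subspace of sequences supported on $\mathcal A\subset\mathcal D$. Put
$$
\mathcal D_n=\{I:|I|\ge2^{-n}\},\qquad X_p=\Big(\bigoplus_{n\ge0}H^p_d(\mathcal D_n)\Big)_{\ell^p}.
$$
For $1<p<\infty$, the classical theorems of Paley and Pełczyński give $X_p\cong\ell^p$. On the other hand $X_1\not\cong\ell^1$.

**Theorem 2.** *Let $1\le p<\infty$, $p\ne2$. Exactly one of the following holds.*

1. *$C_\phi$ is compact on $H^p$.*
2. *$X_p\prec C_\phi\prec X_p$.*
3. *$H^p\prec C_\phi$.*

*The third alternative holds if and only if $m(E_\phi)>0$.*

Let $D_\phi\subset\mathbb T$ be the set where $\phi$ has a finite angular derivative in the sense of Carathéodory.

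**Theorem 3.** *Let $0<p<1$.*

- *(a) $C_\phi\prec X_p$ if and only if $m(E_\phi)=0$.*
- *(b) If $D_\phi\neq\emptyset$, then $X_p\prec C_\phi$. If $D_\phi=\emptyset$, then $Y\prec C_\phi$ only for finite-dimensional $Y$.*
- *(c) $H^p\prec C_\phi$ if and only if $m(D_\phi)>0$.*

There are inner functions with $D_\phi=\emptyset$ [Sh, Ch. 10]. So Theorem 2 fails for every $p<1$, although Theorem 1 holds there.

**Corollary 4.**

- *(a) Let $1\le p<\infty$, $p\neq2$, and let $C_\phi$ be non-compact. A composition operator $C_\psi$ equals $AC_\phi B$ for some $A,B\in\mathcal L(H^p)$ if and only if $m(E_\psi)=0$ or $m(E_\phi)>0$.*
- *(b) A composition operator on $H^1$ is a norm limit of operators factoring through $L^1(\mu)$-spaces if and only if it is compact.*

**What is new.** For $1<p<\infty$, parts of the qualitative statements follow from earlier work. The relation $\ell^p\prec C_\phi$ is in [LNST, Remarks 2.4], and $H^p\prec C_\phi$ follows from [LNST] and [JMST, §9]. For $p>2$, the relation $C_\phi\prec\ell^p$ can be derived from [J]. The case $p=2$ of Theorem 1 is the Cima–Matheson formula quoted below.

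To my knowledge the rest is new. This includes the formula of Theorem 1 for every $p\ne2$, the case $p=1$ of Theorem 2, and Theorem 3. At $p=1$, the copies of $L^r$ found in [SL] are replaced by a complemented copy of the whole space $H^1$.

## 2. Quoted results

Let $dA$ be normalized area measure, and put $\Gamma_\tau(\zeta)=\{z\in\mathbb D:|z-\zeta|<\tau(1-|z|)\}$ for $\tau>1$. Besides basic Hardy space theory we use the following facts.

**(F1)** $H^p\cong H^p_d$ for $0<p<\infty$. This is classical for $p>1$. It is due to Maurey [Ma] for $p=1$ and to Wojtaszczyk [W] for $p<1$.

**(F2)** The area theorem [Ca]: for analytic $g$, $0<p<\infty$ and $\tau>1$,
$$\|g\|_p\asymp|g(0)|+\Big\|\Big(\int_{\Gamma_\tau(\cdot)}|g'|^2dA\Big)^{1/2}\Big\|_p .$$

**(F3)** The Fefferman–Stein inequality [FS]. Let $\mathcal M$ be the Hardy–Littlewood maximal operator and $\mathcal M_rf=(\mathcal M|f|^r)^{1/r}$. If $0<r<\min(1,p)$, then
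$$\big\|\big(\textstyle\sum_j(\mathcal M_rf_j)^2\big)^{1/2}\big\|_p\lesssim\big\|\big(\sum_j|f_j|^2\big)^{1/2}\big\|_p.$$

**(F4)** The essential norm of $C_\phi$ on $H^2$ is $(\sup s)^{1/2}$ [CiM]. Compactness on $H^p$ does not depend on $p\in(0,\infty)$ [CM, Thm. 3.12]. Hence $C_\phi$ is compact if and only if $s\equiv0$.

**(F5)** $C_\phi$ is bounded on $BMOA=(H^1)^*$. If $\phi(0)=0$, then for $f,g\in H^2$,
$$\langle f\circ\phi,g\circ\phi\rangle=f(0)\overline{g(0)}+2\int_{\mathbb D} f'\,\overline{g'}\,N_\phi\,dA,$$
where the Nevanlinna counting function satisfies $0\le N_\phi(w)\le\log(1/|w|)$ [Sh, Ch. 10].

**(F6)** The Julia–Carathéodory theorem [Sh, Ch. 4]: $\xi\in D_\phi$ if and only if $\liminf_{w\to\xi}\frac{1-|\phi(w)|}{1-|w|}<\infty$. In that case $\phi$ and $\phi'$ have nontangential limits at $\xi$, with $|\phi(\xi)|=1$ and $\xi\phi'(\xi)=\phi(\xi)|\phi'(\xi)|\ne0$.

## 3. Proof of Theorem 1

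The following lemma is standard Aleksandrov–Clark theory. Put
$$\beta(a)=\int_{\mathbb T}\frac{1-|a|^2}{|1-\bar a\phi|^2}\,dm,\qquad a\in\mathbb D.$$

**Lemma 5.** *At every $\alpha\in\mathbb T$, the function $\beta$ has nontangential limit $s(\alpha)$. For $f\in H^p$,*
$$
\|C_\phi f\|_p^p=\int_{\mathbb T}|f|^ps\,dm+\int_{\mathbb T\setminus E_\phi}|f\circ\phi|^p\,dm. \tag{1}
$$
*In particular $\int s\,dm=m(E_\phi)$.*

*Proof.* The function $(1-|a\phi|^2)/|1-\bar a\phi|^2$ is bounded and harmonic, so
$$
\beta(a)=\frac{1-|a\phi(0)|^2}{|1-\bar a\phi(0)|^2}-|a|^2\int_{\mathbb T\setminus E_\phi}\frac{1-|\phi|^2}{|1-\bar a\phi|^2}\,dm .
$$
For $a\in\Gamma_\tau(\alpha)$ we have $|\alpha-\phi|\le(1+\tau)|1-\bar a\phi|$. Dominated convergence gives the first claim.

Let $f$ be a polynomial and $u$ the Poisson integral of $|f|^p$. Fubini's theorem and the mean value property give
$$\int|f|^ps\,dm=u(\phi(0))-\int_{\mathbb T\setminus E_\phi}u\circ\phi\,dm=\int_{E_\phi}|f\circ\phi|^p\,dm.$$
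This is (1) for polynomials, and the general case follows by density. ∎

**Step 1: $\kappa_Y^p\le\sup s$ for every $Y$.** Let $\lambda>\sup s$. The norm of a compact operator restricted to $z^kH^2$ tends to $0$ as $k\to\infty$. So by (F4) there is $k$ with $\|C_\phi(z^kG)\|_2^2\le\lambda\|G\|_2^2$ for all $G\in H^2$.

Take $n\ge2k/p$ and $0\neq f\in z^nH^p$. Let $G$ be outer with $|G|^2=|f|^p$ on $\mathbb T$. Then $|f|^p\le|z^kG|^2$ in $\mathbb D$, so $\|C_\phi f\|_p^p\le\lambda\|f\|_p^p$. Every infinite-dimensional subspace contains such an $f$.

**Step 2: $\kappa_Y^p\ge\sup s$ if $Y$ embeds in $\ell^p$.** We follow [LNST]. Let $s(\alpha)>0$, let $a_n\to\alpha$ radially, and put $g_n=(1-|a_n|^2)^{1/p}(1-\bar a_nz)^{-2/p}$. Then $\|g_n\|_p=1$ and $\|C_\phi g_n\|_p^p=\beta(a_n)\to s(\alpha)$. Both $g_n$ and $C_\phi g_n$ tend to $0$ a.e., because $\phi\ne\alpha$ a.e.

By the usual gliding hump argument, along a subsequence both are arbitrarily small summable perturbations of disjointly supported sequences in $L^p$. So, given $\varepsilon>0$, a subsequence spans a copy of $\ell^p$ on which $\|C_\phi f\|_p^p\ge(s(\alpha)-\varepsilon)\|f\|_p^p$.

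**Step 3: $\kappa_Y^p\ge\operatorname{ess\,sup}s$ for every $Y$.** Let $0<\lambda<\operatorname{ess\,sup}s$. Choose $F\subset\{s>\lambda\}$ with $m(F)=1/n$ for some integer $n\ge2$. We use a classical construction of an inner function adapted to $F$.

Let $h$ be the Herglotz integral of $\chi_F$. Then $e^{i\pi h}$ maps $\mathbb D$ into the upper half-plane. Its boundary values are negative a.e. on $F$ and positive a.e. off $F$. Composing with a Möbius map gives an inner function $\theta_0$ with $\theta_0(0)=0$ and an arc $L$ with $\theta_0^{-1}(L)=F$ a.e.

Since $\theta_0$ preserves $m$, we have $m(L)=1/n$. Hence $\theta=\theta_0^n$ pushes $m|_F$ forward to $m/n$, and $m|_{\mathbb T\setminus F}$ to $(1-1/n)m$. For $t>0$ put $Vf=e^{t(h-1)/p}\,(f\circ\theta)$. Using (1) for the second estimate,
$$
\|Vf\|_p^p=\Big(\frac1n+e^{-t}\Big(1-\frac1n\Big)\Big)\|f\|_p^p,\qquad\|C_\phi Vf\|_p^p\ge\frac\lambda n\|f\|_p^p .
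$$
The range of $V$ is an isometric copy of $H^p$. Now let $t\to\infty$.

**Step 4: if $\kappa_Y^p>\operatorname{ess\,sup}s$, then $Y$ embeds in $\ell^p$.** Let $\mu$ be the image of $m|_{\mathbb T\setminus E_\phi}$ under $\phi$. It is a measure on the open disk of mass at most $1$. By (1), the inclusion $H^p\to L^p(\mu)$ is bounded, and it is bounded below on some $M\cong Y$.

The unit ball of $H^p$ is equicontinuous on compact sets. So we can partition $\mathbb D$ into countably many Borel sets $B_k$, with points $w_k\in B_k$, such that $|f-f(w_k)|\le\varepsilon\|f\|_p$ on $B_k$. For small $\varepsilon$, the map $f\mapsto\sum_k f(w_k)\chi_{B_k}\in L^p(\mu)$ is an isomorphic embedding on $M$. Its range embeds isometrically in $\ell^p$.

This proves the formula. The other assertions follow from Step 3, (F4) and $\int s\,dm=m(E_\phi)$. ∎

## 4. Factoring $C_\phi$ through $X_p$

**Proposition 6.** *Let $0<p<\infty$, $p\ne2$. Then $C_\phi\prec X_p$ if and only if $m(E_\phi)=0$.*

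*Proof.* By (F1) there are uniformly bounded projections $P_n$ on $H^p$ converging strongly to the identity, whose ranges $Z_n$ increase and are uniformly isomorphic to $H^p_d(\mathcal D_n)$.

Finite-dimensional subspaces of $L^p$ embed uniformly in $\ell^p$, so $X_p$ embeds in $\ell^p$. The space $H^p$ contains $\ell^2$, so it does not embed in $\ell^p$. By Theorem 1, $C_\phi\prec X_p$ therefore forces $m(E_\phi)=0$.

For the converse, note that $(\bigoplus_j Z_{n_j})_{\ell^p}\prec X_p$ whenever $n_1<n_2<\cdots$. Also $X_p\oplus X_p\prec X_p$, since $\mathcal D_n$ is contained in both $\mathcal D_{2n}$ and $\mathcal D_{2n+1}$. Thus the operators factoring through $X_p$ form a vector space.

This space contains every compact operator $K$ on $H^p$. Indeed, choose increasing $n_j$ with $\|K-P_{n_j}K\|\le4^{-j}$. Put $K_1=P_{n_1}K$ and $K_j=(P_{n_j}-P_{n_{j-1}})K$ for $j\geq2$. Then $K$ is the composition of $f\mapsto(2^jK_jf)_j$ and $(g_j)\mapsto\sum2^{-j}g_j$.

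Now assume $m(E_\phi)=0$. We construct an analytic partition of unity. Choose $r_j\uparrow1$ with $m\{|\phi|>r_j\}\le2^{-j}$, and let $h$ be the Herglotz integral of $1+\sum_{j\ge1}\chi_{\{|\phi|>r_j\}}$. Then $\operatorname{Re}h\ge1$. Put
$$
v_0=\frac1{1+h},\qquad v_k=\frac1{1+2^{-k}h}-\frac1{1+2^{1-k}h}=\frac{2^{-k}h}{(1+2^{-k}h)(1+2^{1-k}h)}\quad(k\ge1).
$$
These functions have no zeros, their sum is $1$, and $|v_k|\le\min(2^{-k}|h|,2^k/|h|)$. Let $u_k$ be an analytic square root of $v_k$. Then $\sum_k|u_k|^t$ is bounded on $\mathbb D$ for every $t>0$. Consequently $g\mapsto(u_kg)_k$ is bounded from $H^p$ to $\ell^p(H^p)$, and $(g_k)\mapsto\sum u_kg_k$ is bounded from $\ell^p(H^p)$ to $H^p$.

Each operator $u_kC_\phi$ is compact. To see this, let $(f_n)$ be bounded in $H^p$ and tend to $0$ locally uniformly. Then $f_n\circ\phi\to0$ uniformly on $\{|\phi|\le r_j\}$, while $|u_k|^2\le2^k/j$ a.e. on $\{|\phi|>r_j\}$. Hence $\|u_kC_\phi f_n\|_p\to0$.

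Choose increasing $n_k$ with $\|(1-P_{n_k})u_kC_\phi\|\le2^{-k}$. Then
$$
C_\phi=\sum_ku_kP_{n_k}u_kC_\phi+\sum_ku_k(1-P_{n_k})u_kC_\phi .
$$
The first sum factors through $(\bigoplus Z_{n_k})_{\ell^p}$. The second is a norm-convergent series of compact operators. So both factor through $X_p$. ∎

## 5. Dyadic tools

In this section $0<p<\infty$. Let $\zeta_I$ be the midpoint of $I$, and let dist denote normalized arc distance. Put
$$
z_I=(1-|I|/2)\zeta_I,\qquad Q_I=\{r\zeta:\zeta\in I,\ |I|/2<1-r\le|I|\},
$$
$$
d(I,J)=|I|+|J|+\operatorname{dist}(\zeta_I,\zeta_J),\qquad\omega_{a,b}(I,J)=\frac{|I|^a|J|^b}{d(I,J)^{a+b}} .
$$
The sets $Q_I$ partition $\mathbb D$. Say that $z$ is *near* $I$ if $1-|z|\asymp|I|$ and $|z-\zeta_I|\lesssim|I|$, with constants independent of $I$. Since $|1-\bar wz|\asymp(1-|z|)+(1-|w|)+|z-w|$, we have
$$
|1-\bar wz|\asymp d(I,J)\quad\text{if $z$ is near $I$ and $w$ is near $J$.}\tag{2}
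$$

The next two lemmas are standard. The first is due to Frazier and Jawerth [FJ].

**Lemma 7.**

- *(a) If $G_I\subset I$ and $m(G_I)\ge|I|/2$, then $\|c\|\asymp\|(\sum|c_I|^2\chi_{G_I})^{1/2}\|_p$.*
- *(b) If $a>0$ and $b>\max(1,1/p)$, then the matrix $\omega_{a,b}$ is bounded on $H^p_d$.*

*Proof.* Part (a) follows from $\chi_I\lesssim\mathcal M_r\chi_{G_I}$ and (F3).

For (b), choose $1/b<r<\min(1,p)$ and put $f_j=\sum_{|J|=2^{-j}}|c_J|\chi_J$. Let $\zeta\in I$, $|I|=2^{-i}$ and $t=\max(2^{-i},2^{-j})$. Since $r<1$ and $r(a+b)>1$,
$$
\sum_{|J|=2^{-j}}|c_J|\Big(\frac t{d(I,J)}\Big)^{a+b}\lesssim\Big(2^j\int\frac{f_j(\xi)^r\,dm(\xi)}{(1+\operatorname{dist}(\zeta,\xi)/t)^{r(a+b)}}\Big)^{1/r}\lesssim(2^jt)^{1/r}\mathcal M_rf_j(\zeta).
$$
Thus $\sum_J\omega_{a,b}(I,J)|c_J|\lesssim\sum_j2^{-\varepsilon|i-j|}\mathcal M_rf_j(\zeta)$, where $\varepsilon=\min(a,b-1/r)$. Apply Young's inequality in $\ell^2$ and then (F3). ∎

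For analytic $g$ put $\gamma_I(g)=|I|\sup_{Q_I}|g'|$.

**Lemma 8.**

- *(a) $\|g\|_p\asymp|g(0)|+\|(\gamma_I(g))_I\|$.*
- *(b) Let $b>\max(1,1/p)$. Suppose the analytic functions $f_J$ satisfy $|f_J(0)|\lesssim|J|^b$ and $|f_J'(z)|\lesssim|J|^b|1-\bar z_Jz|^{-b-1}$. Then for $c\in H^p_d$ the series $\sum c_Jf_J$ converges in $H^p$, and $\|\sum c_Jf_J\|_p\lesssim\|c\|$.*

*Proof.* (a) By subharmonicity, $\gamma_I(g)^2$ is at most a constant times the integral of $|g'|^2$ over the $|I|/4$-neighbourhood of $Q_I$. These neighbourhoods have bounded overlap, and for $\zeta\in I$ they lie in $\Gamma_\tau(\zeta)$ with $\tau$ absolute. In the other direction, if $Q_I$ meets $\Gamma_2(\zeta)$ then $\mathcal M_r\chi_I(\zeta)\gtrsim1$. Hence
$$\int_{\Gamma_2(\zeta)}|g'|^2dA\lesssim\sum_I\gamma_I(g)^2\,\mathcal M_r\chi_I(\zeta)^2.$$
Now apply (F2) and (F3).

(b) By (2), $\gamma_I(f_J)\lesssim\omega_{1,b}(I,J)$. Also $|f_J(0)|\lesssim\omega_{1,b}(\mathbb T,J)$. Apply (a) and Lemma 7(b) to finite sums and pass to the limit. ∎

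In particular, (b) applies to $k_J(z)=\big(|J|/(1-\bar z_Jz)\big)^b$.

We consider two conditions on a family $\mathcal G\subset\mathcal D$.

- **(P)** There is $\alpha\in\mathbb T$ such that, for every $\tau>0$, $\mathcal G$ contains all sufficiently small $I$ with $\operatorname{dist}(\zeta_I,\alpha)\le\tau|I|$.
- **(M)** For every $\alpha$ in some set of positive measure, $\mathcal G$ contains all sufficiently small dyadic arcs containing $\alpha$.

The next proposition is in the spirit of the work of Gamlen–Gaudet [GG] and Müller [Mü] on subsequences of the Haar system, and of factorization through operators with large diagonal [LLM]. Its proof uses only coordinate projections, which is why it also covers $p<1$.

**Proposition 9.** *Let $a>0$ and $b>\max(1,1/p)$. Let $T=(t_{IJ})_{I,J\in\mathcal G}$ satisfy $|t_{IJ}|\lesssim\omega_{a,b}(I,J)$ and $\inf_I|t_{II}|>0$, and regard $T$ as an operator on $H^p_d(\mathcal G)$. Then (P) implies $X_p\prec T$, and (M) implies $H^p_d\prec T$.*

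*Proof.* **Step 1: separated families.** Let $R\ge1$. Call $\mathcal S\subset\mathcal D$ *separated* if $d(I,J)^2\ge R|I||J|$ for all distinct $I,J\in\mathcal S$. For such pairs,
$$\omega_{a,b}(I,J)\le R^{-\varepsilon}\omega_{a-\varepsilon,b-\varepsilon}(I,J).$$
Take $\varepsilon>0$ small and apply Lemma 7(b). For separated $\mathcal S\subset\mathcal G$, the off-diagonal part of the compression of $T$ to $H^p_d(\mathcal S)$ then has norm $O(R^{-\varepsilon})$. Fix $R$ so large that all these compressions are invertible by a Neumann series. Then
$$H^p_d(\mathcal S)\prec T\quad\text{for every separated }\mathcal S\subset\mathcal G.$$
It remains to find such an $\mathcal S$ with $H^p_d(\mathcal S)$ isomorphic to $X_p$ or to $H^p_d$, respectively. We use three observations.

- For each $I$, the number of $J$ with $d(I,J)^2<R|I||J|$ is bounded in terms of $R$. Greedy colouring therefore partitions $\mathcal D$ into finitely many separated families $\mathcal S_1,\dots,\mathcal S_N$.
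- If $P,L\in\mathcal D$ and $|L|\le1/2$, the increasing affine map $P\to L$ sends separated families to separated families.
- Call arcs $L,L'$ *remote* if $\operatorname{dist}(L,L')^2\ge R|L||L'|$. Then all dyadic $I\subset L$ and $J\subset L'$ satisfy $d(I,J)^2\ge R|I||J|$.

**Step 2: condition (P).** Choose dyadic arcs $L_j$ with
$$|L_j|\le\operatorname{dist}(L_j,\alpha)\le2|L_j|,\qquad|L_{j+1}|\le|L_j|/(6R).$$
They are pairwise remote, since $\operatorname{dist}(L_i,L_j)\ge|L_i|/2$ for $i<j$. By (P) we may take $L_j$ so small that all its dyadic subarcs of length at least $2^{-j}|L_j|$ belong to $\mathcal G$.

Assign distinct indices $j(n,l)\ge n$ to the pairs $(n,l)$ with $n\ge0$ and $1\le l\le N$. Copy $\mathcal S_l\cap\mathcal D_n$ affinely into $L_{j(n,l)}$. The union $\mathcal S$ of these copies is separated and lies in $\mathcal G$, and
$$
H^p_d(\mathcal S)\cong\Big(\bigoplus_{n,l}H^p_d(\mathcal S_l\cap\mathcal D_n)\Big)_{\ell^p}\cong X_p .
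$$

**Step 3: condition (M).** There are a compact set $K$ with $m(K)>0$ and a number $0<\eta\le1/2$ such that every dyadic $I$ with $|I|\le\eta$ that meets $K$ lies in $\mathcal G$. Choose infinitely many density points of $K$, each isolated from the others. Sufficiently small dyadic arcs containing them form an infinite, pairwise remote family $\mathcal L$, with $|L|\le\eta$ and $m(K\cap L)\ge|L|/2$ for all $L\in\mathcal L$.

We cut $\mathcal D$ into trees and place each tree inside its own arc of $\mathcal L$. Declare $\mathbb T$ to be a *top*. Given a top $P$, choose an unused arc $L(P)\in\mathcal L$. (Reserve in advance an infinite part of $\mathcal L$ for each generation of tops.) Let $\pi_P:P\to L(P)$ be the affine map, and put
$$
K_P=\pi_P^{-1}(K\cap L(P)),\qquad\mathcal T_P=\{I\in\mathcal D:I\subset P,\ I\cap K_P\ne\emptyset\}.
$$
The *children* of $P$ are its maximal dyadic subarcs disjoint from $K_P$. They are the tops of the next generation. They are proper subarcs of $P$, and they partition $P\setminus K_P$ because $K_P$ is relatively closed. Hence the families $\mathcal T_P$ partition $\mathcal D$ and the sets $K_P$ are pairwise disjoint. Also $m(K_P)\ge|P|/2$.

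Let $G_P$ be the union of $K_P$ and the sets $K_{P'}$ over all children $P'$ of $P$. Each point lies in at most two of the sets $G_P$. Every $I\in\mathcal T_P$ is the union of $I\cap K_P$ and some children of $P$, so $m(I\cap G_P)\ge|I|/2$. Two applications of Lemma 7(a) give
$$
\|c\|^p\asymp\int\Big(\sum_P\sum_{I\in\mathcal T_P}|c_I|^2\chi_{I\cap G_P}\Big)^{p/2}dm\asymp\sum_P\int\Big(\sum_{I\in\mathcal T_P}|c_I|^2\chi_{I\cap G_P}\Big)^{p/2}dm\asymp\sum_P\|c\chi_{\mathcal T_P}\|^p .
$$

Define $\pi:\mathcal D\to\mathcal G$ by $\pi I=\pi_P(I)$ for $I\in\mathcal T_P$. The arcs $L(P)$ are disjoint, so the last display shows that
$$e_I\mapsto(|I|/|\pi I|)^{1/p}e_{\pi I}$$
is an isomorphic embedding of $H^p_d$. By the observations in Step 1, $\pi$ sends separated families to separated families.

Carry out this construction with $N$ disjoint infinite subfamilies of $\mathcal L$, obtaining maps $\pi^1,\dots,\pi^N$. Then $\mathcal S=\bigcup_l\pi^l(\mathcal S_l)\subset\mathcal G$ is separated, and $H^p_d(\mathcal S)\cong\bigoplus_{l\le N}H^p_d(\mathcal S_l)\cong H^p_d$. ∎

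## 6. Proofs of Theorem 2 and Corollary 4

Let $p\ge1$. Composing $\phi$ with an automorphism does not affect the assertions, so assume $\phi(0)=0$. Take $b=2$ in the definition of $k_J$. By Lemma 8, $Vc=\sum c_Jk_J$ is bounded from $H^p_d$ to $H^p$.

The $H^2$-adjoint of $C_\phi$ is
$$C_\phi^*g(w)=\int_{\mathbb T}\frac{g}{1-w\bar\phi}\,dm.$$
It is bounded on $H^p$ by duality, because $C_\phi$ is bounded on $H^{p'}$ when $p>1$ and on $BMOA$ when $p=1$. By Lemma 8(a),
$$
(Ug)_I=|I|\,(zC_\phi^*g)'(z_I)=|I|^{-1}\langle g,k_I\circ\phi\rangle
$$
defines a bounded operator $U:H^p\to H^p_d$. The matrix of $UC_\phi V$ is
$$t_{IJ}=|I|^{-1}\langle k_J\circ\phi,k_I\circ\phi\rangle .$$

**Upper estimate.** Write $x=|1-\bar z_Iw|$, $y=|1-\bar z_Jw|$ and $d=d(I,J)$. Since $|k_I'(w)|\lesssim|I|^{3/2}x^{-5/2}$, (F5) gives
$$
|t_{IJ}|\lesssim|I||J|^2+|I|^{1/2}|J|^{3/2}\int_{\mathbb D}\frac{\log(1/|w|)}{(xy)^{5/2}}\,dA(w).
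$$
The integral over $|w|<1/2$ is $O(1)$. On the set where $|w|\ge1/2$ and $x\le y$, we have $\log(1/|w|)\lesssim x$, $y\gtrsim x+d$ and $x\gtrsim|w-\zeta_I|$. In polar coordinates at $\zeta_I$, this part of the integral is at most a constant times
$$\int_0^\infty r^{-1/2}(r+d)^{-5/2}\,dr\asymp d^{-2}.$$
The part where $y\le x$ is symmetric. Hence $|t_{IJ}|\lesssim\omega_{1/2,3/2}(I,J)$.

**The diagonal.** Put $v=|I|/|1-\bar z_I\phi|$ on $\mathbb T$. Then $t_{II}=|I|^{-1}\int v^4dm$ and $\beta(z_I)\le|I|^{-1}\int v^2dm$. Littlewood's subordination principle gives $|I|^{-1}\int v^{3/2}dm\lesssim1$. Since $2=\frac45\cdot\frac32+\frac15\cdot4$, Hölder's inequality yields
$$\beta(z_I)\lesssim t_{II}^{1/5}.$$

So for each $\delta>0$, Proposition 9 applies to the compression of $UC_\phi V$ to $\mathcal G_\delta=\{I:\beta(z_I)\ge\delta\}$.

If $C_\phi$ is not compact, then $s(\alpha)>\delta$ for some $\alpha$ and some $\delta>0$. By Lemma 5, $\mathcal G_\delta$ satisfies (P), and so $X_p\prec C_\phi$.

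If $m(E_\phi)>0$, then $m\{s>\delta\}>0$ for some $\delta>0$. By Lemma 5, $\mathcal G_\delta$ satisfies (M), and so $H^p\cong H^p_d\prec C_\phi$.

Proposition 6 supplies $C_\phi\prec X_p$ when $m(E_\phi)=0$. The three alternatives are mutually exclusive, because $X_p$ and $H^p$ are infinite-dimensional and $H^p$ does not embed in $X_p$. This proves Theorem 2. ∎

*Proof of Corollary 4.* Part (a) follows from Theorem 2, Proposition 6 and the transitivity of $\prec$.

For (b), compact operators on $H^1$ are limits of finite rank operators, by (F1). Suppose that $C_\phi$ is not compact, and write $AC_\phi B=\mathrm{Id}_{X_1}$. If $T$ is close enough to $C_\phi$, then $ATB$ is invertible. If such a $T$ factored through $L^1(\mu)$, then $X_1$ would be isomorphic to a complemented subspace of $L^1(\mu)$.

By Lindenstrauss and Pełczyński [LP, §4], every normalized unconditional basis of such a space is equivalent to the unit vector basis of $\ell^1$. But the vector $\sum_{I\in\mathcal D_n}e_I$ has norm $\sqrt{n+1}$, while its coefficients in the normalized basis $(e_I/|I|)$ sum to $n+1$. This is a contradiction. ∎

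## 7. Proof of Theorem 3

Let $0<p<1$ and fix $b>1+1/p$. Part (a) is Proposition 6.

### Sufficiency in (b) and (c)

Let $Vc=\sum c_Jk_J$, now with this $b$. Suppose we have a family $\mathcal G$ and points $w_I\in\mathbb D$, $I\in\mathcal G$, such that:

- (i) $\phi(w_I)$ is near $I$ and $|\phi'(w_I)|\asymp1$;
- (ii) $Ug=(|I|g'(w_I))_{I\in\mathcal G}$ is bounded from $H^p$ to $H^p_d(\mathcal G)$.

By (2) and $|z_J|\ge1/2$, the matrix of $UC_\phi V$ satisfies
$$|t_{IJ}|=|I|\,|\phi'(w_I)|\,|k_J'(\phi(w_I))|\asymp\omega_{1,b}(I,J).$$
So Proposition 9 applies, and it suffices to find such data satisfying (P) or (M), respectively.

*Suppose $D_\phi\ne\emptyset$.* After composing with automorphisms we may assume $1\in D_\phi$ and $\phi(1)=\phi'(1)=1$. Put $w_I=z_I$ and
$$\mathcal G=\{I:|\phi(z_I)-z_I|\le|I|/4,\ |\phi'(z_I)-1|\le1/2\}.$$
Then (i) is clear, (ii) follows from Lemma 8(a), and (P) holds at $\alpha=1$ by (F6).

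*Suppose $m(D_\phi)>0$.* By the theorems of Egorov and Lusin, there is a compact $F\subset D_\phi$ of positive measure on which $\phi'$ is continuous and such that
$$
\phi(z)=\phi(\xi)+\phi'(\xi)(z-\xi)+o(|z-\xi|),\qquad\phi'(z)=\phi'(\xi)+o(1)\tag{3}
$$
as $z\to\xi$ in $\Gamma_3(\xi)$, uniformly in $\xi\in F$.

For nearby $\xi,\xi'\in F$, the point $z=(1-|\xi-\xi'|)\xi$ lies in $\Gamma_3(\xi)\cap\Gamma_3(\xi')$. Subtracting the two expansions gives
$$\phi(\xi')-\phi(\xi)=\phi'(\xi)(\xi'-\xi)+o(|\xi'-\xi|).$$
So after replacing $F$ by a compact piece of small diameter and positive measure, $\phi$ is bi-Lipschitz from $F$ onto a set $K\subset\mathbb T$ of positive measure.

For a small $\eta>0$ put $\mathcal G=\{I:|I|\le\eta,\ m(I\cap K)\ge|I|/2\}$. This family satisfies (M) by Lebesgue's density theorem. For $I\in\mathcal G$ choose $\xi_I\in F$ with $\phi(\xi_I)\in I$, and put $w_I=(1-|I|)\xi_I$. By (3) and (F6),
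$$\phi(w_I)=\phi(\xi_I)\big(1-|\phi'(\xi_I)||I|\big)+o(|I|).$$
Hence (i) holds if $\eta$ is small enough.

To prove (ii), let $\xi\in F$. If $\phi(\xi)\in I\in\mathcal G$, then $|\xi-\xi_I|\lesssim|I|$. The disks with centre $w_I$ and radius $|I|/4$, for these $I$, are disjoint and lie in $\Gamma_\tau(\xi)$, with $\tau$ independent of $\xi$. Therefore
$$
\sum_{I\in\mathcal G}|I|^2|g'(w_I)|^2\chi_{I\cap K}(\phi(\xi))\lesssim\int_{\Gamma_\tau(\xi)}|g'|^2dA .
$$
Raise this to the power $p/2$, integrate over $F$, and make the bi-Lipschitz change of variable $\alpha=\phi(\xi)$. Lemma 7(a) and (F2) give (ii).

### An approximation of $C_\phi$

The necessity proof is suggested by two classical facts. The Banach envelope of $H^p$ is a weighted Bergman space [DRS], and compactness of $C_\phi$ on Bergman spaces is decided by angular derivatives [MS]. We give a direct argument.

For $g\in H^p$ we have $|g'(w)|\lesssim(1-|w|)^{-1-1/p}\|g\|_p$. Since $b>1+1/p$, the weighted Bergman reproducing formula applies to $g'$. It gives $g=g(0)+\sum_J\Delta_Jg$, where
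$$
\Delta_Jg(0)=0,\qquad(\Delta_Jg)'(z)=b\int_{Q_J}\frac{g'(w)(1-|w|^2)^{b-1}}{(1-\bar wz)^{b+1}}\,dA(w).
$$
Here $|(\Delta_Jg)'(z)|\lesssim\gamma_J(g)|J|^b|1-\bar z_Jz|^{-b-1}$. By Lemma 8(b), for every $\mathcal A\subset\mathcal D$,
$$
\Big\|\sum_{J\in\mathcal A}\Delta_Jg\Big\|_p\lesssim\|(\gamma_J(g))_{J\in\mathcal A}\|.\tag{4}
$$
For $N\ge1$ put
$$
\mathcal A_N=\{J:1-|\phi(w)|\le N|J|\text{ for some }w\in Q_J\},\qquad T_Nf=f(\phi(0))+\sum_{J\in\mathcal A_N}\Delta_J(f\circ\phi).
$$

**Lemma 10.** *For $\Lambda\in(H^p)^*$ and $f\in H^p$,*
$$|\Lambda(C_\phi f-T_Nf)|\lesssim N^{1-1/p}\|\Lambda\|\,\|f\|_p .$$

*Proof.* Let $\|f\|_p=1$, $g=f\circ\phi$ and $y_J=\gamma_J(g)|J|^{1/p}$. By (4) applied to single arcs, the left side is at most a constant times $\|\Lambda\|\sum_{J\notin\mathcal A_N}y_J$.

For $J\notin\mathcal A_N$ and $w\in Q_J$, the Schwarz–Pick lemma gives
$$|J||g'(w)|\lesssim(1-|\phi(w)|)\,|f'(\phi(w))|\lesssim(N|J|)^{-1/p}.$$
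Thus $y_J\le CN^{-1/p}$ for $J\notin\mathcal A_N$.

Let $\mathcal F$ be a finite family of arcs with $y_J>t$. Summing a geometric series, we get pointwise
$$
\sum_{J\in\mathcal F}\frac{\chi_J}{|J|}\le2\max_{J\in\mathcal F}\frac{\chi_J}{|J|}\le2t^{-p}\Big(\sum_J\gamma_J(g)^2\chi_J\Big)^{p/2}.
$$
Integrating and using Lemma 8(a) gives $\#\{J:y_J>t\}\lesssim t^{-p}$. Hence
$$\sum_{J\notin\mathcal A_N}y_J\lesssim\int_0^{CN^{-1/p}}t^{-p}\,dt\lesssim N^{1-1/p}.\qquad∎$$

### Necessity in (b)

Let $D_\phi=\emptyset$. By (F6), each $\mathcal A_N$ is finite. So $T_N$ is compact, by (4) and Montel's theorem.

Suppose $AC_\phi B=\mathrm{Id}_Y$. By Lemma 10, the adjoints $(AT_NB)^*$ converge in norm to the identity of the Banach space $Y^*$. They are compact by the Arzelà–Ascoli theorem, so $Y^*$ is finite-dimensional. Since $Y$ embeds in $H^p$, its dual separates points. Hence $Y$ is finite-dimensional.

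### Necessity in (c)

Let $m(D_\phi)=0$, and suppose that $AC_\phi B$ is the identity of $H^p_d$. We have $\|e_I\|=|I|^{1/p}$, and the $I$-th coordinate functional has norm $|I|^{-1/p}$. By Lemma 10 we can fix $N$ so that $W=AT_NB$ satisfies $|(We_I)_I|\ge1/2$ for all $I$.

We use an elementary inequality twice. For a seminorm $q$, finitely many vectors $v_j$ and independent random signs $\varepsilon_j$,
$$
\mathbb E\,q\Big(\sum_j\varepsilon_jv_j\Big)^p\ge\tfrac12\max_jq(v_j)^p.\tag{5}
$$
Indeed, of two sums that differ only in the sign of $v_j$, at least one has seminorm at least $q(v_j)$.

Let $x_n=\sum_{|I|=2^{-n}}\varepsilon_Ie_I$. Then $\|Wx_n\|^p\ge\sum_{|I|=2^{-n}}|I|\,|(Wx_n)_I|^p$. By (5), the signs can be fixed so that $\|Wx_n\|^p\ge2^{-p-1}$ for all $n$.

The sequence $(x_n)$ is isometrically equivalent to the unit vector basis of $\ell^2$. Thus $g_n=C_\phi Bx_n$ is bounded in $H^p$ and tends to $0$ pointwise in $\mathbb D$, hence locally uniformly. Put
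$$
q_\zeta(g)=\Big(\sum_{J\in\mathcal A_N,\ J\ni\zeta}\gamma_J(g)^2\Big)^{1/2},\qquad\Phi_n(\zeta)=q_\zeta(g_n)^p .
$$
By (F6), a point lying in infinitely many arcs of $\mathcal A_N$ belongs to $D_\phi$. So for a.e. $\zeta$ the sum has finitely many terms, and $\Phi_n\to0$ a.e. On the other hand, (4) gives
$$1\lesssim\|T_NBx_n\|_p^p\lesssim|g_n(0)|^p+\int\Phi_n\,dm.$$
Hence $\int\Phi_n\,dm\ge\delta>0$ for all large $n$.

For each nonnegative $\Psi\in L^1$, dominated convergence gives $\int\min(\Psi,\Phi_n)\,dm\to0$. Hence $\int\max(\Psi,\Phi_n)\,dm\ge\int\Psi\,dm+\delta/2$ for large $n$. Inductively we find $n_1<n_2<\cdots$ with
$$\int\max_{j\le k}\Phi_{n_j}\,dm\ge k\delta/2\qquad\text{for all }k.$$
But (5) and Lemma 8(a) give
$$
\int\max_{j\le k}\Phi_{n_j}\,dm\le2\,\mathbb E\int q_\zeta\Big(\sum_{j\le k}\varepsilon_jg_{n_j}\Big)^pdm(\zeta)\lesssim\mathbb E\Big\|\sum_{j\le k}\varepsilon_jx_{n_j}\Big\|^p=k^{p/2}.
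$$
This is a contradiction for large $k$, and Theorem 3 is proved. ∎
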